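\documentclass[english,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\YD}{Y_{\mathrm D}}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}
\title{Capacity of Noncoherent Diamond Networks with Any Number of Relays to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $N$-relay diamond network under Rayleigh block fading with coherence time $T$, arbitrary average link strengths, and no channel state information at any node. Sebastian and Diggavi found its generalized degrees of freedom (gDoF) for $N=2$ and left the converse for more relays open. We give a concave program of polynomial size whose value is within $5\ln N+8$ nats per symbol of the capacity, for every $N$, every $T\ge1$ and all link strengths. The upper bound applies Gram--Schmidt orthogonalization with pivoting to the relay signals. This turns any joint input distribution into a schedule of independent inputs that is nearly as good on all the relevant cuts at once. The lower bound uses partial decode-and-forward with randomly modulated power levels. As a consequence, the gDoF for any $N$ is the value of a linear program over on-off schedules, and some $M$ relays always retain a fraction $M/(M+1)$ of it. We also determine the second-order term of the capacity, which is a multiple of $\ln\ln\snr$. Already for two relays, its coefficient equals $1/(T(T-1))$ on an open set of SNR-exponents. Thus the gDoF alone does not give the capacity to within a constant.
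\end{abstract}

\section{Introduction}

In a diamond network \cite{SG}, a source reaches a destination through $N$ parallel relays. When the channel gains are known, the capacity is well approximated. Quantize-map-forward comes within a gap that is independent of the gains \cite{ADT}, and the gap has been reduced to order $\ln N$ \cite{CO,SWF}; see also \cite{ND}. Much less is known when the gains are unknown to all nodes. Each relay that transmits then adds an unknown gain at the destination, and this reduces what the other relays can deliver. The question is which relays should transmit together, at what powers, and what rate results.

We use the noncoherent block-fading model of Marzetta and Hochwald \cite{MH}, in which the gains are constant for $T$ symbols. For point-to-point channels with identically distributed links, the high-SNR capacity was studied in \cite{ZT,YDR}. For $T\ge2$, a single link has capacity $(1-1/T)\ln\snr+O(1)$. For $T=1$ the growth is doubly logarithmic, both for point-to-point channels \cite{LM} and for networks \cite{Lap}. Links of unequal strength were treated in \cite{SDmimo}, single-relay networks in \cite{KK,GY}, and the degrees of freedom region of a two-user multiple-access channel in \cite{NYG}.

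The closest earlier work is that of Sebastian and Diggavi \cite{SD}. They determined the generalized degrees of freedom (gDoF) of the noncoherent diamond network with two relays, which gives the capacity up to $o(\ln\snr)$. They observed that their scheme extends to more relays, and they posed the corresponding upper bound as an open problem. We know of no later solution, nor of a constant-gap approximation even for two relays.

Our contributions are the following.
\begin{enumerate}
\item We approximate the capacity to within $5\ln N+8$ nats per symbol for all $N$, $T$ and link strengths (Theorem~\ref{thm:main}). The gap depends neither on $T$ nor on the strengths, and it has the same order in $N$ as the gaps in \cite{CO,SWF}.
\item We obtain the gDoF for every $N$ (Theorem~\ref{thm:gdof}), which solves the problem posed in \cite{SD}. We deduce that the network simplification guarantee of \cite{NOF} remains true without channel knowledge (Corollary~\ref{cor:simple}).
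\item We find the coefficient of $\ln\ln\snr$ in the capacity for every $N$ and $T\ge2$ (Theorem~\ref{thm:second}). For two relays we give it in closed form and show that it can be positive (Theorem~\ref{thm:two}).
\end{enumerate}

The main step is the upper bound for the second hop. The argument in \cite{SD} uses an LQ decomposition of the two relay signals in a fixed order. We instead let the signals choose the order, by the pivoting rule of Businger and Golub \cite{BG}, and we reveal the order to the destination. Of the relays in this order, only those that set a new record for the smallest index need to be kept. They form an active set that works for all the cuts we use. We then apply the duality bound of \cite{LM}. Combining duality with side information about the strongest input component is a known device \cite{NYG}.

For achievability we use partial decode-and-forward, as Chern and \"Ozg\"ur \cite{CO} did for known gains. The relays also convey information through the logarithm of their transmit power, as in the signaling of \cite{LM} for $T=1$. This produces the $\ln\ln\snr$ term.

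Section~\ref{sec:model} describes the model, Section~\ref{sec:main} states the results with the ideas of the proofs, and Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:concl} concludes. Three shorter arguments are in the appendices.

\section{Notation and system model}\label{sec:model}

\subsection{Notational Conventions}

Logarithms are natural and rates are in nats. We write $[k]=\{1,\dots,k\}$, $[0]=\emptyset$ and $x^+=\max\{x,0\}$. We abbreviate $X_{\le k}=(X_1,\dots,X_k)$ and $X_{>k}=(X_{k+1},\dots,X_N)$. Vectors are columns, $\dagger$ is the conjugate transpose, and $\CN(0,K)$ is the circularly symmetric Gaussian law with covariance $K$. Euler's constant is $\gamma_{\mathrm E}<0.58$. The symbol $O(\cdot)$ refers to $\snr\to\infty$, and its constants may depend on $N$, $T$ and the SNR-exponents.

\subsection{System Model}

In each block, the source sends $X_0\in\mathbb C^T$ and relay $i\in[N]$ sends $X_i\in\mathbb C^T$. The relays and the destination receive
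\begin{equation}
Y_i=g_{\sr i}X_0+W_i,\qquad \YD=\sum_{i=1}^N g_{\rd i}X_i+W_{\mathrm D}.
\end{equation}
Here $g_{\sr i}\sim\CN(0,\rho_{\sr i}^2)$ and $g_{\rd i}\sim\CN(0,\rho_{\rd i}^2)$ with positive variances, and the noise vectors are $\CN(0,I_T)$. All of these are independent, also across blocks. The nodes know only their distributions. The relays are full duplex and causal. Every transmitter satisfies $\E\|X_i\|^2\le T$ on average over the blocks. The capacity per symbol is denoted by $C$. For $N=2$ this is the model of \cite{SD}.

We number the relays so that $\rho_{\sr1}\ge\dots\ge\rho_{\sr N}$, and we set
\[
\alpha_i=\ln(1+\rho_{\sr i}^2),\qquad \beta_i=\ln(1+\rho_{\rd i}^2),\qquad \alpha_{N+1}=0 .
\]
For $0\le k\le N$, \emph{cut $k$} is the cut that has the relays in $[k]$ on the side of the source.

For the asymptotic results we take $\rho_{\sr i}^2=\snr^{\gamma_{\sr i}}$ and $\rho_{\rd i}^2=\snr^{\gamma_{\rd i}}$ with fixed nonnegative exponents, and we put $\gamma_{\sr,N+1}=0$. The gDoF is $d=\lim_{\snr\to\infty}C/\ln\snr$.

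\section{Main Results}\label{sec:main}

\subsection{Capacity to Within a Constant Gap}

A \emph{mode} $(S,a)$ consists of a set $S\subseteq[N]$ of at most $T$ active relays and a level $a_i\in[0,\beta_i]$ for each $i\in S$. A \emph{schedule} $\mu$ is a finitely supported probability distribution on modes. If $S\cap[k]\ne\emptyset$, let
\[
j=\max(S\cap[k]),\qquad n=1+|S\setminus[k]|,
\]
and define
\begin{align}
G_k(S,a)&=(T-n)\,a_j-\sum_{i\in S,\ i<j}a_i,\label{eq:G}\\
B_k(S,a)&=\ln\bigl(1+\min\{a_j,\beta_j-a_j\}\bigr).\label{eq:B}
\end{align}
If $S\cap[k]=\emptyset$, let $G_k=B_k=0$. The sum $F_k=G_k+B_k$ will be the contribution of the second hop to cut $k$. The contribution of the first hop is
\begin{equation}\label{eq:A}
A_k=\begin{cases}(T-1)\,\alpha_{k+1},&T\ge2,\\ \sum_{i>k}q_i\ln(1+\alpha_i),&T=1,\end{cases}
\end{equation}
where $q_1,\dots,q_N\ge0$ and $\sum_iq_i\le1$. Define
\begin{equation}\label{eq:Cstar}
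C^*=\frac1T\,\max_{\mu}\ \min_{0\le k\le N}\bigl\{A_k+\E_\mu F_k\bigr\}.
\end{equation}
When $T=1$, the maximum is also taken over $q$.

\begin{thm}\label{thm:main}
For every $N\ge1$, every $T\ge1$ and all link strengths,
\[
C^*-3\ln N-8\ \le\ C\ \le\ C^*+5\ln N+8 .
\]
\end{thm}
\begin{IEEEproof}[Proof idea]
For the upper bound, we extract one schedule from an arbitrary joint law of the relay inputs and show that it bounds all $N+1$ cuts (Section~\ref{sec:mac}). The first hop is bounded in Section~\ref{sec:bc}. For the lower bound, the source broadcasts nested messages. The relays forward disjoint parts of them with independent codebooks, following the schedule (Section~\ref{sec:ach}). The pieces are assembled in Section~\ref{sec:assemble}.
\end{IEEEproof}

\noindent\textbf{Discussion:} The level $a_i$ is the mean logarithm of the power received from relay $i$. In \eqref{eq:G}, the unknown gains of relay $j$ and of the active relays on the destination side use up $n$ of the $T$ dimensions. Each further active relay $i<j$ adds an unknown gain that costs $a_i$. The term \eqref{eq:B} is the information that relay $j$ can send by varying its log-power around $a_j$ within $[0,\beta_j]$. Appendix~\ref{app:lnN} shows that $C-C^*$ can exceed $(1-1/T)\ln N-3$, so the error of $C^*$ really is of order $\ln N$.

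Although there may be exponentially many active sets, \eqref{eq:Cstar} has a compact form. Consider the directed graph with a root $(N+1,0)$ and vertices $(j,n)$ for $j\in[N]$ and $1\le n\le\min\{N,T\}$. It has an edge $e$ from the vertex $(j',n-1)$ to the vertex $(j,n)$ whenever $j<j'$. We write $j'(e),j(e),n(e)$ for these three indices. A \emph{flow} $z=(f_e,x_e)_e$ satisfies $f_e\ge0$ and $0\le x_e\le\beta_{j(e)}f_e$. Moreover, the total $f$ leaving the root is at most $1$, and the total $f$ leaving any other vertex is at most the total entering it. Put
\[
\mathcal E_k=\{e:j(e)\le k<j'(e)\},\qquad \delta_e(z)=\min\{x_e,\ \beta_{j(e)}f_e-x_e\},
\]
and
\begin{align}
G_k(z)&=\sum_{e\in\mathcal E_k}(T-n(e))\,x_e-\sum_{e:\,j'(e)\le k}x_e,\\
B_k(z)&=\sum_{e\in\mathcal E_k}f_e\ln\bigl(1+\delta_e(z)/f_e\bigr),
\end{align}
where terms with $f_e=0$ are zero.

\begin{lem}\label{lem:flow}
We have $TC^*=\max_z\min_k\{A_k+G_k(z)+B_k(z)\}$, again with a maximum over $q$ if $T=1$. This is a concave program in at most a constant times $N^2\min\{N,T\}$ variables. The equivalence also holds when the $B_k$ are omitted from both programs.
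\end{lem}
\begin{IEEEproof}
Listing $S$ in decreasing order identifies the active sets with the paths from the root. Given a schedule, let $f_e$ be the probability that the path uses $e$, and let $x_e=\E[a_{j(e)}\mathbf 1\{\text{the path uses }e\}]$. Then $G_k(z)=\E_\mu G_k$, and $B_k(z)\ge\E_\mu B_k$ by Jensen's inequality.

Conversely, given a flow, start a walk at the root. At a vertex with inflow $\varphi$, where $\varphi=1$ at the root, take the outgoing edge $e$ with probability $f_e/\varphi$ and otherwise stop. When $e$ is taken, give relay $j(e)$ the level $x_e/f_e$. This schedule has $\E_\mu G_k=G_k(z)$ and $\E_\mu B_k=B_k(z)$. Each summand of $B_k(z)$ is the perspective of a concave function, so it is concave.
\end{IEEEproof}

\subsection{The gDoF for Any Number of Relays}

For $T=1$ the gDoF is zero, by Theorem~\ref{thm:main}. For $T\ge2$, let $G_k(S)$ denote \eqref{eq:G} evaluated at $a_i=\gamma_{\rd i}$.

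\begin{thm}\label{thm:gdof}
For $T\ge2$ and every $N$,
\begin{equation}\label{eq:gdof}
d=\frac1T\max_p\ \min_{0\le k\le N}\Bigl\{(T-1)\gamma_{\sr,k+1}+\sum_Sp_S\,G_k(S)\Bigr\},
\end{equation}
where $p$ ranges over the probability distributions on subsets of $[N]$ with at most $T-1$ elements.
\end{thm}
\begin{IEEEproof}[Proof idea]
The terms $B_k$ are $O(\ln\ln\snr)$. The terms $G_k$ are linear in the levels, so extreme levels suffice. See Section~\ref{sec:gdofproof}.
\end{IEEEproof}

Thus on-off scheduling with at most $T-1$ simultaneously active relays achieves the gDoF. By Lemma~\ref{lem:flow}, $d$ can be computed by a linear program of polynomial size.

\begin{rem}
For $N=2$, the sets $\{1\}$, $\{2\}$ and $\{1,2\}$ give the points $(G_1,G_2)$ equal to
\[
(T-1)(\gamma_{\rd1},\gamma_{\rd1}),\qquad (0,(T-1)\gamma_{\rd2}),\qquad \bigl((T-2)\gamma_{\rd1},\,(T-1)\gamma_{\rd2}-\gamma_{\rd1}\bigr).
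\]
The three entries of the table in \cite[Theorem~3]{SD} are the values of $G_2/T$ where the line $G_2-G_1=(T-1)\gamma_{\sr2}$ meets the three sides of this triangle. Cut $0$ imposes the further minimum with $(1-1/T)\gamma_{\sr1}$. That minimum appears in \cite[Theorem~4]{SD} and has to be applied to the table as well.
\end{rem}

The next result is the noncoherent counterpart, at the level of gDoF, of a theorem of Nazaroglu, \"Ozg\"ur and Fragouli \cite{NOF}. It is proved in Section~\ref{sec:gdofproof}.

\begin{cor}\label{cor:simple}
For every $M\ge1$, some subnetwork with at most $M$ relays has gDoF at least $\frac{M}{M+1}\,d$.
\end{cor}

\subsection{The Second-Order Term}

Let $T\ge2$. Let $\mathcal Z$ be the polytope of flows with each $\beta_j$ replaced by $\gamma_{\rd j}$, and make the same replacement in $\delta_e$. Put
\[
\Lambda_k(z)=(T-1)\gamma_{\sr,k+1}+G_k(z),
\]
and let $\mathcal Z^*$ be the set of maximizers of $\min_k\Lambda_k$ on $\mathcal Z$. Call an edge $e$ \emph{free} if $\delta_e(z)>0$ for some $z\in\mathcal Z^*$. In words, some gDoF-optimal schedule uses $e$ at a level strictly between zero and full power. Define the perturbed linear program
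\begin{equation}\label{eq:Psi}
\Psi(\epsilon)=\max_{z\in\mathcal Z}\ \min_k\Bigl\{\Lambda_k(z)+\epsilon\sum_{e\in\mathcal E_k,\ e\text{ free}}f_e\Bigr\},\qquad\epsilon\ge0 .
\end{equation}

\begin{thm}\label{thm:second}
For $T\ge2$, every $N$ and all exponents, the right derivative $\Psi'(0)$ exists and lies in $[0,1]$. With $\kappa=\Psi'(0)/T$,
\[
C=d\ln\snr+\kappa\ln\ln\snr+O(\ln\ln\ln\snr).
\]
\end{thm}
\begin{IEEEproof}[Proof idea]
A free edge can spread its level over an interval of length nearly $\ln\snr$ at almost no cost, and the other edges cannot. See Section~\ref{sec:secondproof}.
\end{IEEEproof}

For two relays we can evaluate $\kappa$ and make the remainder bounded.

\begin{thm}\label{thm:two}
Let $N=2$, $T\ge2$ and $(T-2)\gamma_{\rd2}\ne(T-1)\gamma_{\rd1}$. Then
\[
C=d\ln\snr+\kappa\ln\ln\snr+O(1).
\]
Here $\kappa=\frac1{T(T-1)}$ if the three conditions
\begin{enumerate}
\item[(i)] $(T-2)\gamma_{\rd2}>(T-1)\gamma_{\rd1}$,
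\item[(ii)] $\gamma_{\sr2}<\gamma_{\rd2}<\gamma_{\sr2}+\gamma_{\rd1}$,
\item[(iii)] $(T-1)\gamma_{\sr1}>\gamma_{\sr2}+(T-2)\gamma_{\rd2}$
\end{enumerate}
all hold, and $\kappa=0$ otherwise.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:two}.
\end{IEEEproof}

\noindent\textbf{Discussion:} For example, $T=3$ and $(\gamma_{\sr1},\gamma_{\sr2},\gamma_{\rd1},\gamma_{\rd2})=(6,5,2,6)$ give
\[
C=\tfrac{11}{3}\ln\snr+\tfrac16\ln\ln\snr+O(1).
\]
Conditions (i)--(iii) lie within the regime where the scheme of \cite{SD} runs relay $1$ at a fixed reduced power. In this regime the two cuts that limit the rate depend on the level of relay $1$, to first order, only through its mean. Relay $1$ can therefore modulate that level and send additional information.

\section{Details of the proofs}\label{sec:proofs}

\subsection{Mathematical Preliminaries}

\begin{lem}\label{lem:ent}
If $a$ is a random variable with values in $[0,\beta]$, then
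\[
H(\lceil a\rceil)\le2+\ln\bigl(1+\min\{\E a,\ \beta-\E a\}\bigr).
\]
\end{lem}
\begin{IEEEproof}
A nonnegative integer variable with mean at most $x$ has entropy at most $1+\ln(1+x)$, by comparison with the geometric law. Apply this to $\lceil a\rceil\le a+1$ and to $\lceil\beta\rceil-\lceil a\rceil\le\beta-a+1$, and use $1+\ln2\le2$.
\end{IEEEproof}

\begin{lem}\label{lem:exp}
Let $V$ be a unit-mean exponential variable, and let $V'$ be a sum of at least two independent such variables. For $c\ge0$ and $x>0$:
\begin{enumerate}
\item[(a)] $\E\ln(1+cV)\ge\ln(1+c)-\gamma_{\mathrm E}$ and $\E\ln(1+cV')\ge\ln(1+c)$;
\item[(b)] $\E|\ln V|\le3/2$;
\item[(c)] $\E\ln(1+x/V)\le x\bigl(1+\ln(1+1/x)\bigr)$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
For (a), use the convexity of $y\mapsto\ln(1+c\ee^y)$ together with $\E\ln V=-\gamma_{\mathrm E}$ and $\E\ln V'\ge1-\gamma_{\mathrm E}>0$. For (b),
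\[
\E|\ln V|\le\int_0^1(-\ln y)\,dy+\int_1^\infty(y-1)\ee^{-y}dy=1+1/\ee .
\]
For (c), $V$ stochastically dominates the uniform law on $[0,1]$, and $\int_0^1\ln(1+x/y)\,dy=\ln(1+x)+x\ln(1+1/x)$.
\end{IEEEproof}

\begin{lem}\label{lem:det}
Let $w_1,\dots,w_b\in\mathbb C^T$. For each $s$, let $\cV_{s-1}$ be a subspace containing $w_1,\dots,w_{s-1}$. Then
\[
\det\Bigl(I+\sum_{s=1}^bw_sw_s^\dagger\Bigr)\ge\prod_{s=1}^b\bigl(1+\dist(w_s,\cV_{s-1})^2\bigr).
\]
\end{lem}
\begin{IEEEproof}
Let $K_s=I+\sum_{l\le s}w_lw_l^\dagger$. Then $\det K_s=(1+w_s^\dagger K_{s-1}^{-1}w_s)\det K_{s-1}$. The matrix $K_{s-1}$ preserves $\cV_{s-1}$ and is the identity on $\cV_{s-1}^\perp$. Hence $w_s^\dagger K_{s-1}^{-1}w_s\ge\dist(w_s,\cV_{s-1})^2$.
\end{IEEEproof}

The next lemma is the Gaussian case of the duality bound of \cite{LM}. It follows from the nonnegativity of relative entropy.

\begin{lem}\label{lem:dual}
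Let $Y\in\mathbb C^T$, and let $\Sigma\succeq I$ be a matrix determined by a random variable $V$. Then
\[
h(Y|V)\le T\ln\pi+\E\bigl[\ln\det\Sigma+Y^\dagger\Sigma^{-1}Y\bigr].
\]
In particular, if $Y\sim\CN(0,K)$ given $X$ and $V$ is a function of $X$, then
\[
I(X;Y|V)\le\E\bigl[\ln\det\Sigma-\ln\det K+\tr(\Sigma^{-1}K)-T\bigr].
\]
\end{lem}

We also use the standard bound for imperfect channel estimates \cite{Med}. It is obtained by bounding the conditional entropy of $U$ through the error of the best linear estimate.

\begin{lem}\label{lem:noise}
Let $U\sim\CN(0,\sigma^2)$ be independent of $\hat g$. Suppose that, given $\hat g$, the variable $Z$ has mean zero, is uncorrelated with $U$, and has variance at most $v(\hat g)>0$. Then $I(U;\hat gU+Z,\hat g)\ge\E\ln\bigl(1+|\hat g|^2\sigma^2/v(\hat g)\bigr)$.
\end{lem}

Finally, we need the block form of the cut-set bound. The two-relay version is \cite[Theorem~1]{SD}, and Appendix~\ref{app:cut} gives the proof for $N$ relays.

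\begin{lem}\label{lem:cut}
With the supremum taken over joint input laws satisfying $\E\|X_i\|^2\le T$ for $0\le i\le N$,
\[
TC\le\sup\ \min_{0\le k\le N}\bigl\{I(X_0;Y_{>k})+I(X_{\le k};\YD|X_{>k})\bigr\}.
\]
\end{lem}

\subsection{Upper Bound for the Second Hop}\label{sec:mac}

\begin{lem}\label{lem:macup}
For every joint law of $X=(X_1,\dots,X_N)$ with $\E\|X_i\|^2\le T$, there is a schedule $\mu$ such that, simultaneously for all $k$,
\[
I(X_{\le k};\YD|X_{>k})\le\E_\mu F_k+T(3\ln N+2)+2 .
\]
\end{lem}
\begin{IEEEproof}
Put $v_i=\rho_{\rd i}X_i$ and $m=\min\{N,T\}$. Given $X$, the output $\YD$ is $\CN(0,K)$ with $K=I+\sum_iv_iv_i^\dagger$.

\emph{Step 1: Pivoting.} Let $\cV_0=\{0\}$. For $s=1,\dots,m$, let $p_s$ be the index outside $\{p_1,\dots,p_{s-1}\}$ that maximizes $\dist(v_i,\cV_{s-1})$, with ties going to the smallest index. Let $r_s$ be this distance. Let $u_s$ be the normalized projection of $v_{p_s}$ on $\cV_{s-1}^\perp$. If $r_s=0$, project instead the first coordinate vector that is not in $\cV_{s-1}$. Set $\cV_s=\operatorname{span}(u_1,\dots,u_s)$ and $P=(p_1,\dots,p_m)$. The construction has three properties.
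\begin{enumerate}
\item[(P1)] The vectors $v_{p_1},\dots,v_{p_s}$ determine $u_1,\dots,u_s$ and $r_1,\dots,r_s$.
\item[(P2)] $\dist(v_i,\cV_{s-1})\le r_s$ for every $i\in[N]$. In particular, $u_s^\dagger Ku_s\le1+Nr_s^2$.
\item[(P3)] $\det K\ge\prod_{s\le m}(1+r_s^2)$, by Lemma~\ref{lem:det}.
\end{enumerate}

\emph{Step 2: The schedule.} Let $S$ be the set of record minima of $P$, that is,
\[
S=\{p_s:\ p_s<p_l\text{ for all }l<s\}.
\]
For $i=p_s\in S$, let $a_i=\min\{\beta_i,\ \ln(1+r_s^2/T)\}$. Let $\bar a=\E[a|P]$, and let $\mu$ be the law of the mode $(S,\bar a)$. It does not depend on $k$.

Put $\eta=\max\{1,\max_i\|X_i\|^2/T\}$, so that $\E\eta\le N+1$. For $i=p_s\in S$ we have $r_s\le\|v_i\|$, and hence $1+r_s^2/T\le\eta\,\ee^{\beta_i}$. Therefore
\begin{equation}\label{eq:level}
\ee^{a_i}\le1+r_s^2/T\le\eta\,\ee^{a_i}.
\end{equation}

\emph{Step 3: Side information.} The claim is trivial for $k=0$, so fix $k\ge1$. If some pivot lies in $[k]$, let $t$ be the first position with $p_t\le k$. Then $p_t$ is a record, all earlier records exceed $k$, and all later records are smaller than $p_t$. In the notation of \eqref{eq:G}, this means that
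\begin{equation}\label{eq:records}
j=p_t,\qquad n\le t,\qquad \{i\in S:i<j\}\subseteq\{p_{t+1},\dots,p_m\}.
\end{equation}
In this case put $\ell=\lceil a_j\rceil$. If no pivot lies in $[k]$, put $\ell=0$.

Let $V=(X_{>k},P,\ell)$. Since $(P,\ell)$ is a function of $X$,
\begin{equation}\label{eq:genie}
I(X_{\le k};\YD|X_{>k})\le H(P)+H(\ell|P)+I(X;\YD|V).
\end{equation}
We have $H(P)\le T\ln N$. Lemma~\ref{lem:ent}, applied conditionally on $P$, gives $H(\ell|P)\le2+\E_\mu B_k$.

\emph{Step 4: Duality.} Suppose first that no pivot lies in $[k]$. Then $m=T$ and $G_k=0$. Take $\Sigma=\sum_{s\le T}(1+Nr_s^2)u_su_s^\dagger$, which is determined by $V$ because of (P1). By (P2) and (P3),
\[
\ln\det\Sigma-\ln\det K+\tr(\Sigma^{-1}K)-T\le T\ln N .
\]

Otherwise, let $\nu=T-t+1$, and let $\Pi$ be the orthogonal projection on $\cV_{t-1}^\perp$, which has rank $\nu$. Take
\[
\Sigma=\sum_{s<t}(1+Nr_s^2)\,u_su_s^\dagger+N(N+1)\,\ee^{\ell}\,\Pi .
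\]
Since $p_1,\dots,p_{t-1}>k$, this matrix is again determined by $V$. By (P2) and \eqref{eq:level},
\[
\tr(\Pi K)\le\nu+Nr_t^2\le NT(1+r_t^2/T)\le NT\eta\,\ee^{\ell},
\]
and so
\begin{equation}\label{eq:trace}
\tr(\Sigma^{-1}K)-T\le(t-1)+\frac{T\eta}{N+1}-T=\frac{T\eta}{N+1}-\nu .
\end{equation}
By (P3), \eqref{eq:level} and \eqref{eq:records},
\[
\ln\det K\ge\sum_{s<t}\ln(1+r_s^2)+a_j+\sum_{i\in S,\ i<j}a_i .
\]
Now use $\ell\le a_j+1$ and $\nu-1=T-t\le T-n$. This gives
\begin{align}
\ln\det\Sigma-\ln\det K&\le(t-1)\ln N+\nu\ln(2N^2)+\nu+(\nu-1)a_j-\sum_{i\in S,\ i<j}a_i\nonumber\\
&\le T\ln(2N^2)+\nu+G_k(S,a).\label{eq:dets}
\end{align}

By \eqref{eq:trace} and \eqref{eq:dets}, the expression inside the expectation in Lemma~\ref{lem:dual} is at most
\[
G_k(S,a)+T\ln(2N^2)+\frac{T\eta}{N+1}.
\]
The same bound holds when no pivot lies in $[k]$. Given $P$, the function $G_k$ is linear in $a$, so $\E\,G_k(S,a)=\E_\mu G_k$. Hence
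\[
I(X;\YD|V)\le\E_\mu G_k+T(2\ln N+\ln2+1).
\]
Substituting in \eqref{eq:genie} completes the proof.
\end{IEEEproof}

\subsection{Upper Bound for the First Hop}\label{sec:bc}

\begin{lem}\label{lem:bcup}
Let $\E\|X_0\|^2\le T$. If $T\ge2$, then $I(X_0;Y_{>k})\le A_k+T(\ln N+2)+2$ for all $k$. If $T=1$, there is a vector $q$ such that $I(X_0;Y_{>k})\le A_k+2\ln N+4$ for all $k$.
\end{lem}
\begin{IEEEproof}
The case $k=N$ is trivial. Fix $k<N$, and write $\rho=\rho_{\sr,k+1}$ and $\alpha=\alpha_{k+1}$. By scaling and adding noise, $Y_{>k}$ can be simulated from the output of a receiver with $N$ antennas and gain vector $g\sim\CN(0,\rho^2I_N)$.

Let $\zeta$ have modulus $\|g\|$ and an independent uniform phase. The unit vector $u=g/\zeta$ is then independent of $\zeta$. If $u$ is revealed, combining the antennas along $u$ gives a sufficient statistic. Therefore
\[
I(X_0;Y_{>k})\le I(X_0;Y),\qquad Y=\zeta X_0+W,\quad W\sim\CN(0,I_T).
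\]

Since $|\zeta|^2$ is a sum of independent exponential variables of mean $\rho^2$, we have $h(\zeta)=\ln\pi+h(|\zeta|^2)\ge\ln(\pi\ee\rho^2)$. Let
\[
a=\min\{\alpha,\ \ln(1+\rho^2\|X_0\|^2/T)\},\qquad \ell=\lceil a\rceil .
\]
The entropy power inequality, applied in the direction of $X_0$, gives
\[
h(Y|X_0)\ge T\ln(\pi\ee)+\E\ln(1+\rho^2\|X_0\|^2)\ge T\ln(\pi\ee)+\E a .
\]
As in \eqref{eq:level},
\[
\E[\|Y\|^2\,|\,X_0]=T+N\rho^2\|X_0\|^2\le NT\ee^{\ell}\max\{1,\|X_0\|^2/T\},
\]
and the last factor has mean at most $2$. Lemma~\ref{lem:dual} with $\Sigma=2N\ee^\ell I$ thus gives
\[
h(Y|\ell)\le T\ln(\pi\ee)+T\ln(2N)+T(\E a+1).
\]
Since $h(Y)\le H(\ell)+h(Y|\ell)$, we obtain
\begin{equation}\label{eq:simo}
I(X_0;Y_{>k})\le H(\ell)+(T-1)\E a+T(\ln N+\ln2+1).
\end{equation}

For $T\ge2$, Lemma~\ref{lem:ent} gives $H(\ell)\le2+(T-1)(\alpha-\E a)$, and the claim follows.

For $T=1$, let $\theta$ be the number of relays $i$ with $\rho_{\sr i}^2|X_0|^2>1$, and let $q_i=\mathbb P(\theta=i)$. This choice does not depend on $k$. If $\theta\le k$, then $a\le\ln2$ and $\ell$ takes at most two values. If $\theta=i>k$, then
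\[
1+\rho^2|X_0|^2\ge1+\frac{\rho^2}{\rho_{\sr i}^2}\ge\frac{1+\rho^2}{1+\rho_{\sr i}^2}.
\]
So $a\in[\alpha-\alpha_i,\alpha]$, and $\ell$ takes at most $\alpha_i+2$ values. Hence
\[
H(\ell)\le H(\theta)+H(\ell|\theta)\le\ln(N+1)+\ln2+A_k .
\]
By \eqref{eq:simo}, $I(X_0;Y_{>k})\le A_k+2\ln N+3\ln2+1$.
\end{IEEEproof}

\subsection{Achievability Scheme}\label{sec:ach}

In this subsection, rates are measured per block.

\subsubsection{Relays}
In mode $(S,a)$, the relays outside $S$ are silent. For $i\in S$, put $\Delta_i=\min\{a_i,\beta_i-a_i\}$. Relay $i$ draws the blocks of its random codebook as
\begin{equation}\label{eq:input}
X_i=v_i/\rho_{\rd i},\qquad v_i=\sqrt{\ee^{\Theta_i}-1}\;Z_i .
\end{equation}
Here $\Theta_i$ is uniform on $[a_i-\Delta_i,a_i+\Delta_i]$ and $Z_i\sim\CN(0,I_T)$, all independent. The power constraint holds because $0\le\Theta_i\le\beta_i$.

\begin{lem}\label{lem:maclow}
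With the inputs \eqref{eq:input}, for every $k$,
\[
I(X_{\le k};\YD|X_{>k})\ge F_k(S,a)-|S|\ln T-3T .
\]
\end{lem}
\begin{IEEEproof}
We may assume that $S\cap[k]\neq\emptyset$. Let $j$ and $n$ be as in \eqref{eq:G}. Write $\YD=\sum_{i\in S}\xi_iv_i+W$ with independent $\xi_i\sim\CN(0,1)$. Hadamard's inequality and Jensen's inequality give
\begin{equation}\label{eq:hYX}
h(\YD|X)\le T\ln(\pi\ee)+\sum_{i\in S}\E\ln(1+\|v_i\|^2)\le T\ln(\pi\ee)+\sum_{i\in S}(a_i+\ln T).
\end{equation}

Let $J=S\setminus[k]$ and $\mathcal B=(\Theta_i,Z_i)_{i\in J}$. Conditioning on $\mathcal B$ and on $(\xi_iv_i)_{i\in S,\,i<j}$ shows that
\[
h(\YD|X_{>k})\ge h(Y'|\mathcal B),\qquad Y'=\xi_jv_j+\sum_{i\in J}\xi_iv_i+W .
\]
The span $\cV$ of $(Z_i)_{i\in J}$ has dimension $n-1$ almost surely. Its orthogonal complement has dimension $\nu=T-n+1\ge1$. Let $U$ and $U'$ be the coordinates of $Y'$ in orthonormal bases of $\cV^\perp$ and $\cV$, respectively. Then
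\[
h(Y'|\mathcal B)=h(U|\mathcal B)+h(U'|U,\mathcal B).
\]

To bound the second term, condition also on $\xi_jv_j$ and on the projection of $W$ on $\cV^\perp$. Then $U'$ is Gaussian, and
\begin{align}
h(U'|U,\mathcal B)&\ge(n-1)\ln(\pi\ee)+\E\ln\det\Bigl(I+\sum_{i\in J}v_iv_i^\dagger\Bigr)\nonumber\\
&\ge(n-1)\ln(\pi\ee)+\sum_{i\in J}a_i .\label{eq:known}
\end{align}
The last step uses Lemmas~\ref{lem:det} and~\ref{lem:exp}(a). Indeed, the squared distance from each $Z_i$ to the span of the preceding ones is a sum of at least $\nu+1\ge2$ independent unit-mean exponential variables.

For the first term, $U$ is independent of $\mathcal B$. Given $(\Theta_j,\xi_j)$, its law is $\CN(0,\sigma^2I_\nu)$ with $\sigma^2=1+|\xi_j|^2(\ee^{\Theta_j}-1)$. Let $U_1$ be its first coordinate. By Lemma~\ref{lem:exp}(a),
\begin{align}
h(U)&=h(U|\Theta_j,\xi_j)+I(U;\Theta_j,\xi_j)\nonumber\\
&\ge\nu\ln(\pi\ee)+\nu(a_j-\gamma_{\mathrm E})+I(U_1;\Theta_j).\label{eq:hU}
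\end{align}
The ratio $\sigma^2/\ee^{\Theta_j}$ is a convex combination of $1$ and $|\xi_j|^2$, and $|U_1|^2/\sigma^2$ is exponential with mean one. Hence Lemma~\ref{lem:exp}(b) gives $\E\bigl|\Theta_j-\ln|U_1|^2\bigr|\le3$.

A real variable with absolute mean at most $3$ has differential entropy at most $\ln(6\ee)$. So, if $\Delta_j>0$, then $I(U_1;\Theta_j)\ge\ln(2\Delta_j)-\ln(6\ee)$. Mutual information is also nonnegative. In all cases, therefore,
\begin{equation}\label{eq:bonus}
I(U_1;\Theta_j)\ge\ln\max\Bigl\{1,\frac{\Delta_j}{3\ee}\Bigr\}\ge\ln(1+\Delta_j)-\ln(1+3\ee).
\end{equation}
Combine \eqref{eq:hYX}--\eqref{eq:bonus}. The levels add up to $G_k(S,a)$, the term $\ln(1+\Delta_j)$ is $B_k(S,a)$, and $\nu\gamma_{\mathrm E}+\ln(1+3\ee)\le3T$.
\end{IEEEproof}

\subsubsection{Source}
The source sends $N$ independent message layers.

\begin{lem}\label{lem:bclow}
The layers can be sent at rates $R_1,\dots,R_N\ge0$ so that relay $i$ reliably decodes layers $i,\dots,N$ and, for all $k$,
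\[
\sum_{i>k}R_i\ge A_k-T(2\ln N+4).
\]
For $T=1$, this holds for any given $q$.
\end{lem}
\begin{IEEEproof}
For $l>i$, the output $Y_l$ is a stochastically degraded version of $Y_i$. So relay $i$ can decode whatever relay $l$ can.

Let $T=1$. Lemma~\ref{lem:maclow}, applied to a single link at level $\alpha_i/2$, shows that the link to relay $i$ has capacity at least $\ln(1+\alpha_i/2)-3>\ln(1+\alpha_i)-4$. Sending layer $i$ during a fraction $q_i$ of the time proves the claim.

Let $T\ge2$. Put $\sigma_0^2=0$, and put $\sigma_i^2=\min\{1,4N\ee^{-\alpha_i}\}$ for $1\le i\le N+1$. This sequence is nondecreasing and ends at $1$. Take independent $U_i\sim\CN(0,(\sigma_{i+1}^2-\sigma_i^2)I_{T-1})$ for $0\le i\le N$. The block $X_0$ consists of the pilot symbol $1$ followed by $\sum_iU_i$. Layer $i$ is carried by $U_i$, and $U_0$ carries no message. Superposition coding with successive decoding \cite[Ch.~5]{EK} supports all rates below $I(U_i;Y_i|U_{>i})$.

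Write $\rho=\rho_{\sr i}$. From the pilot, relay $i$ forms the minimum mean-square error estimate $\hat g\sim\CN(0,\rho^4/(1+\rho^2))$ of its gain. The error is independent of $\hat g$ and has variance below $1$. After subtracting $\hat g\sum_{l>i}U_l$, each data symbol is $\hat g$ times a coordinate of $U_i$ plus a disturbance. Given $\hat g$, the disturbance is uncorrelated with that coordinate and has variance at most $2+|\hat g|^2\sigma_i^2$. The coordinates of $U_i$ are independent, so Lemma~\ref{lem:noise} gives
\[
\frac{I(U_i;Y_i|U_{>i})}{T-1}\ge\E\ln\frac{2+|\hat g|^2\sigma_{i+1}^2}{2+|\hat g|^2\sigma_i^2}\ge\ln\frac{\sigma_{i+1}^2}{\sigma_i^2}-\E\ln\Bigl(1+\frac{2}{|\hat g|^2\sigma_i^2}\Bigr).
\]
If $\sigma_i^2<1$, then $1+\rho^2>4$ and $\sigma_i^2\,\E|\hat g|^2=4N\rho^4/(1+\rho^2)^2\ge2N$. Lemma~\ref{lem:exp}(c) then bounds the last expectation by $(1+\ln(1+N))/N$. If $\sigma_i^2=1$, then $\ln(\sigma_{i+1}^2/\sigma_i^2)=0$ and the layer is not needed. Summing over $i>k$ gives
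\[
\sum_{i>k}I(U_i;Y_i|U_{>i})\ge(T-1)\bigl(\alpha_{k+1}-\ln(4N)-1-\ln(1+N)\bigr).
\]
Since $\ln(4N)+1+\ln(1+N)<2\ln N+4$, the claim follows.
\end{IEEEproof}

\subsubsection{Destination}
The destination decodes independent relay messages successively, in the order $N,\dots,1$. In one mode, this supports the rates $I(X_i;\YD|X_{>i})$ \cite[Ch.~4]{EK}. Their sum over $i\le k$ is $I(X_{\le k};\YD|X_{>k})$. Let $R_i'$ be their averages under time sharing according to $\mu$. For $1\le s\le\min\{N,T\}$ we have
\[
s\ln T=s\ln s+s\ln(T/s)\le T\ln N+T/\ee .
\]
So Lemma~\ref{lem:maclow} yields, for all $k$,
\begin{equation}\label{eq:macrates}
\sum_{i\le k}R_i'\ge\E_\mu F_k-T(\ln N+4).
\end{equation}

Concatenate the layers of Lemma~\ref{lem:bclow} into one string, in the order $N,\dots,1$. Measured in rate, relay $i$ knows the prefix of length $\sum_{l\ge i}R_l$. Define
\[
t_N=0,\qquad t_{i-1}=\min\Bigl\{t_i+R_i',\ \sum_{l\ge i}R_l\Bigr\}.
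\]
Then $t_i\le t_{i-1}\le t_i+R_i'$, and relay $i$ knows the segment between positions $t_i$ and $t_{i-1}$. It forwards that segment. The segments are disjoint and hence independent, so the destination recovers the prefix of length $t_0$. The source puts its message in this prefix and fills the rest of the string at random.

The relays forward one codeword while receiving the next, so causality costs no rate. Unwinding the recursion gives
\begin{equation}\label{eq:pdf}
TC\ge t_0=\min_{0\le k\le N}\Bigl\{\sum_{i>k}R_i+\sum_{i\le k}R_i'\Bigr\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:assemble}

For the lower bound, take a maximizer in \eqref{eq:Cstar}, and substitute Lemma~\ref{lem:bclow} and \eqref{eq:macrates} in \eqref{eq:pdf}. This gives $C\ge C^*-3\ln N-8$.

For the upper bound, substitute Lemmas~\ref{lem:macup} and~\ref{lem:bcup} in Lemma~\ref{lem:cut}. For $T\ge2$ this gives $C\le C^*+4\ln N+4+4/T$. For $T=1$ it gives $C\le C^*+5\ln N+8$. \hfill$\blacksquare$

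\subsection{Proofs of Theorem \ref{thm:gdof} and Corollary \ref{cor:simple}}\label{sec:gdofproof}

Let $L=\ln\snr$. Then $\alpha_i=\gamma_{\sr i}L+O(1)$ and $\beta_i=\gamma_{\rd i}L+O(1)$. The functions $F_k$ are Lipschitz in the levels and in the $\beta_i$. So, truncating levels where necessary, replacing $\alpha_i,\beta_i$ by $\gamma_{\sr i}L,\gamma_{\rd i}L$ changes $C^*$ by $O(1)$. We make this replacement from now on. Since $0\le B_k\le\ln L+O(1)$, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:lin}
Td=\max_\mu\min_k\bigl\{(T-1)\gamma_{\sr,k+1}+\E_\mu G_k\bigr\},
\end{equation}
where the levels now satisfy $0\le a_i\le\gamma_{\rd i}$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gdof}]
Replace each $a_i$ by a random element of $\{0,\gamma_{\rd i}\}$ with the same mean. By linearity, $\E_\mu G_k$ is unchanged.

Next, deleting a relay $i$ with $a_i=0$ from $S$ does not decrease any $G_k$. If $i\ne j$, then $n$ does not increase and the other terms are unchanged. If $i=j$, then $G_k=-\sum_{l\in S,\,l<j}a_l$ before the deletion, and it is at least this large afterwards.

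Finally, if $|S|=T$, delete $\min S$. The cuts with $j=\min S$ have $G_k=0$ both before and after, and no other $G_k$ decreases. Thus \eqref{eq:lin} reduces to \eqref{eq:gdof}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:simple}]
Assume $d>0$. Let $\mu$ be optimal in \eqref{eq:lin}, and let $\omega=Td/(M+1)$. For $l\in[M]$, let $k_l$ be the smallest $k$ with $(T-1)\gamma_{\sr,k+1}<l\omega$. Cut $0$ shows that $k_1\ge\dots\ge k_M\ge1$. By \eqref{eq:lin} and the definition of $k_l$,
\begin{equation}\label{eq:groups}
\E_\mu G_{k_l}\ge(M+1-l)\omega,\qquad (T-1)\gamma_{\sr i}\ge l\omega\quad\text{for }i\le k_l .
\end{equation}
The numbers $k_l$ split $[k_1]$ into at most $M$ nonempty intervals. From each interval, keep one relay with the largest $\gamma_{\rd i}$.

Transform every mode as follows. Remove the relays above $k_1$. In each interval that meets $S$, replace the active relays by the kept relay, and give it the level of the active relay of largest index in that interval. The result is a mode of the subnetwork. At cut $k_l$, the level $a_j$ is unchanged, $n$ does not increase, and only some of the original levels are still subtracted. So $G_{k_l}$ does not decrease.

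The cuts of the subnetwork are induced by $k=0$ and by $k=k_l$. By \eqref{eq:groups}, the cuts $0$ and $k_1$ have value at least $M\omega$. Any other cut is $k_l$ for some $l>1$ with $k_l<k_{l-1}$. Its destination side contains a kept relay of index at most $k_{l-1}$. Its value is therefore at least $(l-1)\omega+(M+1-l)\omega=M\omega$. Applying \eqref{eq:lin} to the subnetwork finishes the proof.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:second}}\label{sec:secondproof}

By Theorem~\ref{thm:main}, Lemma~\ref{lem:flow} and a rescaling of the levels by $L$,
\begin{equation}\label{eq:scaled}
TC=\max_{z\in\mathcal Z}\min_k\Bigl\{L\Lambda_k(z)+\sum_{e\in\mathcal E_k}f_e\ln\Bigl(1+\frac{L\delta_e(z)}{f_e}\Bigr)\Bigr\}+O(1).
\end{equation}
We have $\Psi(0)=Td$ by \eqref{eq:lin}. A path uses at most one edge of $\mathcal E_k$, so $\sum_{e\in\mathcal E_k}f_e\le1$. Hence $\Psi$ is nondecreasing and $1$-Lipschitz.

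For each $\epsilon$, the linear program \eqref{eq:Psi} has an optimal vertex. By Cramer's rule, $\Psi(\epsilon)$ is therefore the value of one of finitely many rational functions of $\epsilon$. On a small interval $(0,\epsilon_0)$, distinct functions in this list do not meet. By continuity, $\Psi$ equals a single one of them there. Thus $\Psi(\epsilon)=Td+\epsilon\Psi'(0)+O(\epsilon^2)$, with $0\le\Psi'(0)\le1$. Take $\epsilon=(\ln L)/L$. It remains to show that
\[
TC=L\Psi(\epsilon)+O(\ln\ln L).
\]

\emph{Upper bound.} Let $z$ maximize \eqref{eq:scaled}. The logarithmic terms are nonnegative and $O(\ln L)$, so $\min_k\Lambda_k(z)\ge Td-O(\epsilon)$. Hoffman's theorem \cite{Hof} states that the distance from a point to the nonempty solution set of a fixed system of linear inequalities is at most a constant times the largest violation. Hence $\dist(z,\mathcal Z^*)=O(\epsilon)$.

If $e$ is not free, then the Lipschitz function $\delta_e$ vanishes on $\mathcal Z^*$, so $L\delta_e(z)=O(\ln L)$. Since $f\ln(1+y/f)\le\ln(1+y)$ for $f\le1$, such an edge contributes $O(\ln\ln L)$. A free edge contributes at most $f_e\ln L+O(1)$, because $\delta_e(z)\le\gamma_{\rd j(e)}f_e$. This proves the upper bound.

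\emph{Lower bound.} Each $\delta_e$ is concave and nonnegative on $\mathcal Z$. By averaging, we find $z^0\in\mathcal Z^*$ and $c>0$ with $\delta_e(z^0)\ge c$ for all free $e$. Let $z^\epsilon$ be optimal in \eqref{eq:Psi}, and put
\[
z=(1-\tau)z^\epsilon+\tau z^0,\qquad \tau=1/\ln L .
\]
The objective in \eqref{eq:Psi} is concave, and its value at $z^0$ is at least $\Psi(0)\ge\Psi(\epsilon)-\epsilon$. So its value at $z$ is at least $\Psi(\epsilon)-\tau\epsilon=\Psi(\epsilon)-1/L$.

Every free edge has $\delta_e(z)\ge c\tau$. It therefore contributes at least $f_e\ln(1+cL\tau)\ge f_e\ln L-O(\ln\ln L)$ to \eqref{eq:scaled}. The other edges contribute nonnegative amounts. This proves the lower bound. \hfill$\blacksquare$

\section{Conclusions}\label{sec:concl}

We determined the capacity of the noncoherent diamond network to within $5\ln N+8$ nats per symbol, for all numbers of relays, coherence times and link strengths. Up to this gap, the relays need neither correlated signals nor quantization. On-off scheduling achieves the gDoF. In general, modulating the power levels adds a term of order $\ln\ln\snr$, whose coefficient we identified.

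We have not obtained a gap independent of $N$. By Appendix~\ref{app:lnN}, that would require a different formula, one that accounts for the array gain of many relays. Our results also assume single-antenna nodes and no links other than those of the diamond.

\appendices

\section{Proof of Lemma \ref{lem:cut}}\label{app:cut}

Consider a reliable sequence of codes of rate $R$, each over $b$ blocks, with message $\mathsf m$. A superscript $b$ denotes all the blocks, and $(t)$ denotes block $t$. By Fano's inequality, for every $k$,
\[
bTR-o(b)\le I(\mathsf m;Y_{>k}^b)+I(\mathsf m;\YD^b|Y_{>k}^b).
\]
The first hop is memoryless across blocks and has no feedback. So the first term is at most $\sum_tI(X_0(t);Y_{>k}(t))$.

The inputs $X_{>k}^b$ are functions of $Y_{>k}^b$. Moreover, the gains and noises of the second hop are independent of the message and of all relay observations. Hence
\begin{align*}
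h(\YD^b|Y_{>k}^b)&\le\sum_th(\YD(t)|X_{>k}(t)),\\
h(\YD^b|\mathsf m,Y_{>k}^b)&\ge\sum_th(\YD(t)|X_1(t),\dots,X_N(t)).
\end{align*}
The second term is therefore at most $\sum_tI(X_{\le k}(t);\YD(t)|X_{>k}(t))$.

Both mutual informations are concave in the joint input law. The average of the $b$ input laws satisfies the power constraints and does not depend on $k$. Using this average and letting $b\to\infty$ proves the lemma. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:two}}\label{app:two}

Write $s_i=\gamma_{\sr i}$, $b_i=\gamma_{\rd i}$ and $D=s_2+(T-2)b_2$. For a probability vector $\lambda=(\lambda_0,\lambda_1,\lambda_2)$ on the cuts, let $c=(T-2)\lambda_1-\lambda_2$ and
\begin{align*}
\phi(\lambda)={}&(T-1)(\lambda_0s_1+\lambda_1s_2)\\
&+\max\bigl\{(T-1)(\lambda_1+\lambda_2)b_1,\ (T-1)\lambda_2b_2+c^+b_1\bigr\}.
\end{align*}
The first entry of the maximum comes from $S=\{1\}$. The second comes from $S=\{1,2\}$, which includes $S=\{2\}$ as the case $a_1=0$. By \eqref{eq:lin} and the minimax theorem, $Td=\min_\lambda\phi(\lambda)$. Since $B_k\ge0$, we always have $C\ge dL-O(1)$.

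Now bound the minimum in \eqref{eq:Cstar} by the $\lambda$-weighted average, and use $(T-1)a+\ln(1+\beta-a)\le(T-1)\beta$. This shows that $TC$ is at most $L\phi(\lambda)+O(1)$ after the term $c^+b_1L$ is replaced by
\begin{equation}\label{eq:inner}
\max_{0\le a\le b_1L}\bigl\{ca+\lambda_1\ln(1+\min\{a,b_1L-a\})\bigr\}.
\end{equation}
If $c\ne0$ or $\lambda_1=0$, then \eqref{eq:inner} is $c^+b_1L+O(1)$. If $c=0<\lambda_1$, then it is at most $\lambda_1\ln L+O(1)$. In that case, if (i) fails, the hypothesis of the theorem makes the first entry of the maximum in $\phi$ strictly larger than the second, and the logarithm has no effect. So $C=dL+O(1)$ unless (i) holds and every minimizer of $\phi$ has $c=0<\lambda_1$.

Suppose that we are in this exceptional case. Then $T\ge3$. The vectors with $c=0$ are
\[
\lambda^\tau=\Bigl(1-\tau,\ \frac{\tau}{T-1},\ \frac{(T-2)\tau}{T-1}\Bigr),\qquad 0\le\tau\le1,
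\]
and $\phi(\lambda^\tau)=(1-\tau)(T-1)s_1+\tau D$. Since $\lambda^0$ is not a minimizer, (iii) holds and $\lambda^1$ is the unique minimizer.

By (i), the second entry of the maximum is the larger one near $\lambda^1$. Moving a small mass $h$, of either sign, from $\lambda_2$ to $\lambda_1$ therefore changes $\phi$ by
\[
(T-1)\bigl(h(s_2-b_2)+h^+b_1\bigr).
\]
By uniqueness, this is positive for both signs of $h$, which is (ii). We conclude that $C=dL+O(1)$ whenever one of (i)--(iii) fails.

Finally, let (i)--(iii) hold. The weights $\lambda^1$ give
\[
TC\le DL+\frac{\ln L}{T-1}+O(1).
\]
For the reverse inequality, use the single mode with $S=\{1,2\}$ and
\[
a_1=(b_2-s_2)L-\frac{\ln L}{T-1},\qquad a_2=b_2L .
\]
By (ii), this mode is admissible for large $L$, and $B_1=\ln L+O(1)$. Both $A_1+F_1=(T-1)s_2L+(T-2)a_1+B_1$ and $A_2+F_2=(T-1)b_2L-a_1$ equal $DL+(\ln L)/(T-1)+O(1)$. By (iii), $A_0$ is larger for large $L$. Theorem~\ref{thm:main} completes the proof. \hfill$\blacksquare$

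\section{The Error of $C^*$ Can Be of Order $\ln N$}\label{app:lnN}

Let $T\ge2$, and let $\rho_{\sr i}=1$ and $\rho_{\rd i}=\rho$ for all $i$. Cut $0$ gives $C^*\le\ln2$.

Fix finite quantizers for the blocks observed by the relays. For large $\rho$, the relays can take turns forwarding the quantizer outputs reliably. Mutual information is the limit of its values under finer and finer quantizers. Therefore $\liminf_{\rho\to\infty}TC\ge I(X_0;Y_1,\dots,Y_N)$ for every admissible input.

Let $X_0$ be the pilot $1$ followed by independent $\CN(0,1)$ symbols. The vector of channel estimates is $\hat g\sim\CN(0,I_N/2)$, and the estimation errors have variance $1/2$. Combining along $\hat g$ and applying Lemma~\ref{lem:noise} gives
\[
I(X_0;Y_1,\dots,Y_N)\ge(T-1)\,\E\ln\bigl(1+\tfrac23\|\hat g\|^2\bigr)\ge(T-1)(\ln N-\ln3-\gamma_{\mathrm E}),
\]
where the last step uses the concavity of the logarithm. Hence $C-C^*>(1-1/T)\ln N-3$ for all large $\rho$.

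\begin{thebibliography}{99}
\bibitem{SG} B. Schein and R. Gallager, ``The Gaussian parallel relay network,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2000.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{CO} B. Chern and A. \"Ozg\"ur, ``Achieving the capacity of the $N$-relay Gaussian diamond network within $\log N$ bits,'' arXiv:1207.5660.
\bibitem{SWF} A. Sengupta, I-H. Wang, and C. Fragouli, ``Optimizing quantize-map-and-forward relaying for Gaussian diamond networks,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2012.
\bibitem{ND} U. Niesen and S. Diggavi, ``The approximate capacity of the Gaussian $N$-relay diamond network,'' arXiv:1008.3813.
\bibitem{MH} T. L. Marzetta and B. M. Hochwald, ``Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.
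\bibitem{ZT} L. Zheng and D. N. C. Tse, ``Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.
\bibitem{YDR} W. Yang, G. Durisi, and E. Riegler, ``On the capacity of large-MIMO block-fading channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, 2013.
\bibitem{LM} A. Lapidoth and S. M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.
\bibitem{Lap} A. Lapidoth, ``On the high-SNR capacity of noncoherent networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{SDmimo} J. Sebastian and S. N. Diggavi, ``Generalized degrees freedom of noncoherent MIMO channels with asymmetric link strengths,'' arXiv:1705.07355.
\bibitem{KK} T. Koch and G. Kramer, ``On noncoherent fading relay channels at high signal-to-noise ratio,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
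\bibitem{GY} R. H. Gohary and H. Yanikomeroglu, ``Grassmannian signalling achieves tight bounds on the ergodic high-SNR capacity of the noncoherent MIMO full-duplex relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{NYG} K.-H. Ngo, S. Yang, and M. Guillaud, ``The optimal DoF region for the two-user non-coherent SIMO multiple-access channel,'' arXiv:1806.04102.
\bibitem{SD} J. Sebastian and S. Diggavi, ``Generalized degrees of freedom of noncoherent diamond networks,'' arXiv:1802.02667.
\bibitem{NOF} C. Nazaroglu, A. \"Ozg\"ur, and C. Fragouli, ``Wireless network simplification: The Gaussian $N$-relay diamond network,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{BG} P. Businger and G. H. Golub, ``Linear least squares solutions by Householder transformations,'' \emph{Numer. Math.}, vol.~7, 1965.
\bibitem{Med} M. M\'edard, ``The effect upon channel capacity in wireless communications of perfect and imperfect knowledge of the channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, 2000.
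\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{Hof} A. J. Hoffman, ``On approximate solutions of systems of linear inequalities,'' \emph{J. Res. Nat. Bur. Standards}, vol.~49, 1952.
\end{thebibliography}

\end{document}
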